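\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hat}{\mathcal{H}^{1,\mathrm{at}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Hardy space of the Dunkl harmonic oscillator]{A dyadic approach to the Hardy space\\ of the Dunkl harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B30, 42B25, 35K08, 47D03}
\keywords{Dunkl harmonic oscillator, Hardy spaces, atoms, Riesz transforms, dyadic cubes.}

\begin{abstract}
Let $\Delta$ be the Dunkl Laplacian and let $L=\Delta-\|\x\|^2$. We give short proofs of Hejna's atomic and Riesz transform characterizations of the Hardy space of $L$. The atomic decomposition is derived directly from heat kernel bounds. Composition with a sum map turns smooth averages into dyadic averages, and a stopping time then produces the atoms. The Riesz transform characterization is reduced to the one for $\Delta$ by a single kernel estimate. Neither proof uses local Hardy spaces or commutator estimates.
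\end{abstract}

\maketitle

\section{Introduction}

The classical Hardy space $H^1(\R^N)$ consists of the integrable functions whose heat maximal function is integrable. By the work of Stein--Weiss \cite{SW} and Fefferman--Stein \cite{FS}, it is also described by the Riesz transforms. By the work of Coifman \cite{Coifman} and Latter \cite{Latter}, its elements are sums of atoms. Goldberg \cite{Goldberg} introduced a local version, in which large atoms need no cancellation. Dziuba\'nski and Zienkiewicz \cite{DZ} showed that such atoms, with a variable scale, describe the Hardy spaces of a wide class of Schr\"odinger operators.

For the Dunkl Laplacian $\Delta$ and its natural measure $dw$, the space $H^1_\Delta$ was studied by Anker, Dziuba\'nski and Hejna \cite{ADH}, who characterized it by maximal functions, square functions and Riesz transforms. Its decomposition into Coifman--Weiss atoms was deduced from the square function characterization in \cite{DH}. Here we consider the Dunkl harmonic oscillator $L=\Delta-\|\x\|^2$ and its semigroup $K_t=e^{tL}$.

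\begin{definition}
For $f\in L^1(dw)$ put $f^*(\x)=\sup_{t>0}|K_tf(\x)|$. The \emph{Hardy space} $\mathcal H^1$ is the set of those $f$ for which $\|f\|_{\mathcal H^1}=\|f^*\|_{L^1(dw)}$ is finite.
\end{definition}

Hejna \cite{Hejna} characterized $\mathcal H^1$ by local atoms and by Riesz transforms (Theorems \ref{thm:atomic} and \ref{thm:Riesz} below). That proof starts from the atomic and Riesz theorems for $H^1_\Delta$ and develops both theories for a family of local Hardy spaces. It then localizes $f$ by a partition of unity and controls the resulting commutators with a refined heat kernel bound from \cite{DH}. The extensions to more general potentials in \cite{Hejna2,Hejna3} rest on the same local theory.

Our aim is to prove both theorems without these steps. The idea behind the atomic decomposition is to replace $f$ by the function $f(u_1+\dots+u_m)$ of $m$ vector variables. Its dyadic averages are averages of $f$ against B-splines, which are smooth when $m$ is large. Taylor's formula for $t\mapsto K_tf$ bounds such averages by a maximal function. The elementary dyadic decomposition therefore applies, and integration over the extra variables gives the atoms. This proof uses no earlier theorem on Hardy spaces. For the Riesz transforms we compare $K_tf$ with $e^{t\Delta}(f-Pf)$, where $P$ is one explicit averaging operator. Like \cite{Hejna,Hejna3}, we then rely on the Riesz theorem for $\Delta$ from \cite{ADH}.

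Several ingredients are known. Lemma \ref{lem:tangential} is the argument of \cite{FS}, in the semigroup form used in \cite{Hejna}, and kernel comparisons like Lemma \ref{lem:kernel} also occur in \cite{Hejna}. Bounds for powers of $\Delta$ applied to smooth bumps are used in \cite{DHL}. The stopping time is the usual one for martingale atoms (see Herz \cite{Herz}). Averaging over translated dyadic grids goes back to Davis \cite{Davis} and Garnett--Jones \cite{GJ}, and it is classical that B-splines are projections of cubes \cite{BHR}. We are not aware of an earlier use of the sum map to construct atoms. Subtracting an average to pass from a local to a global Hardy space is Goldberg's idea \cite{Goldberg}. It was carried out at a variable scale by Yang and Zhou \cite{YZ}.

For background on Dunkl operators see \cite{Dunkl,Roesler,RV}. The kernels considered here have Gaussian decay only in the distance between orbits, whereas the atoms live on Euclidean balls. General results that assume Gaussian bounds, such as those of \cite{BDL}, therefore do not give these atoms directly.

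\section{Preliminaries and the two theorems}

Let $R\subset\R^N$ be a root system with $\|\alpha\|^2=2$ for $\alpha\in R$. Let $G$ be the finite group generated by the reflections $\sigma_\alpha(\x)=\x-\langle\alpha,\x\rangle\alpha$, and let $k:R\to[0,\infty)$ be $G$-invariant. The Dunkl operators and the Dunkl Laplacian are
\[
T_jf(\x)=\partial_jf(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,\frac{f(\x)-f(\sigma_\alpha(\x))}{\langle\alpha,\x\rangle},
\qquad \Delta=\sum_{j=1}^NT_j^2 .
\]
The $T_j$ obey the Leibniz rule when one factor is $G$-invariant. They are skew-symmetric with respect to the $G$-invariant measure
\[
dw(\x)=w(\x)\,d\x,\qquad w(\x)=\prod_{\alpha\in R}|\langle\alpha,\x\rangle|^{k(\alpha)}.
\]
We write $\|\cdot\|_1$ for the norm of $L^1(dw)$. Unless stated otherwise, the constants in $\lesssim$ and $\sim$ depend only on $N$, $R$ and $k$.

Put $\NN=N+\sum_{\alpha\in R}k(\alpha)$. Since $w(B(\x,r))\sim r^N\prod_{\alpha\in R}(|\langle\alpha,\x\rangle|+r)^{k(\alpha)}$, we have, for $s\ge1$,
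\begin{equation}\label{eq:volume}
w(B(\x,sr))\lesssim s^{\NN}w(B(\x,r)),\qquad r^{\NN}\lesssim w(B(\x,r))\lesssim(r+\|\x\|)^{\NN}.
\end{equation}
The orbit distance $d(\x,\y)=\min_{\sigma\in G}\|\x-\sigma(\y)\|$ satisfies the triangle inequality, and $\|\x\|\le\|\y\|+d(\x,\y)$. For a ball $B$ we set $\mathcal O(B)=\bigcup_{\sigma\in G}\sigma(B)$, so that $w(\mathcal O(B))\le|G|\,w(B)$. The scale of the oscillator is the $1$-Lipschitz function
\[
\rho(\x)=(1+\|\x\|)^{-1}.
\]

\subsection{Atomic characterization}

\begin{definition}
Fix $A\ge1$. An \emph{atom} is a measurable function $a$ supported in a ball $B=B(\x_0,r)$ with $r\le A\rho(\x_0)$, such that $|a|\le w(B)^{-1}$ and
\[
\int a\,dw=0\quad\text{if }r<\rho(\x_0).
\]
The space $\Hat$ consists of the sums $f=\sum_ic_ia_i$, where the $a_i$ are atoms and $\sum_i|c_i|<\infty$. The norm $\|f\|_{\Hat}$ is the infimum of $\sum_i|c_i|$ over these representations.
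\end{definition}

\begin{theorem}\label{thm:atomic}
For every $A\ge1$ we have $\mathcal H^1=\Hat$ and $\|f\|_{\mathcal H^1}\sim\|f\|_{\Hat}$.
\end{theorem}

In \cite{Hejna} the constant $A$ is taken sufficiently large.

\subsection{Riesz transform characterization}

Let $H_t=e^{t\Delta}$. For $f\in L^1(dw)$ and $1\le j\le N$ put
\begin{equation}\label{eq:Riesz}
\widetilde R_jf=\frac1{\sqrt\pi}\int_0^\infty T_jK_tf\,\frac{dt}{\sqrt t},\qquad
R_jf=\frac1{\sqrt\pi}\int_0^\infty T_jH_tf\,\frac{dt}{\sqrt t}.
\end{equation}
These are the Riesz transforms $T_j(-L)^{-1/2}f$ and $T_j(-\Delta)^{-1/2}f$. The integrals converge in the sense of distributions, with the pairing given by $dw$ (see the end of Section \ref{sec:kernels}). The normalizing constant plays no role.

\begin{theorem}\label{thm:Riesz}
A function $f\in L^1(dw)$ belongs to $\mathcal H^1$ if and only if $\widetilde R_jf\in L^1(dw)$ for $1\le j\le N$. In this case
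\[
\|f\|_{\mathcal H^1}\sim\|f\|_1+\sum_{j=1}^N\|\widetilde R_jf\|_1 .
\]
\end{theorem}

\section{Kernels of the two semigroups}\label{sec:kernels}

We recall some standard facts (see \cite{Roesler,RV}). Both $H_t$ and $K_t$ are strongly continuous semigroups on $L^1(dw)$. In particular $\|f\|_1\le\|f^*\|_1$. Their kernels $h_t$ and $k_t$ are smooth, positive and symmetric, they solve the respective heat equations, and $\int h_t(\x,\y)\,dw(\x)=1$. Mehler's formula reads
\begin{equation}\label{eq:Mehler}
k_t(\x,\y)=\exp\Big(-\frac{\tanh t}{2}\big(\|\x\|^2+\|\y\|^2\big)\Big)h_{t_1}(\x,\y),\qquad t_1=\frac{\sinh 2t}{2}.
\end{equation}

In this section $D$ denotes one of the operators $I$, $\partial_{y_j}$, $T_{j,\x}$, and $|D|\in\{0,1\}$ is its order.

\begin{theorem}[{\cite[Theorem 4.1]{ADH}}]\label{thm:heat}
There is $c>0$ such that, for $\nu=0,1$,
\[
|D\,\partial_t^\nu h_t(\x,\y)|\lesssim \frac{t^{-\nu-|D|/2}}{w(B(\y,\sqrt t))}\,e^{-c\,d(\x,\y)^2/t}.
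\]
\end{theorem}

It is convenient to work with the polynomial majorant
\[
\G_t(\x,\y)=\frac1{w(B(\y,\sqrt t))}\Big(1+\frac{d(\x,\y)}{\sqrt t}\Big)^{-2\NN}.
\]
Theorem \ref{thm:heat} implies
\begin{equation}\label{eq:heat}
|D\,\partial_t^\nu h_t(\x,\y)|\lesssim t^{-\nu-|D|/2}\Big(1+\frac{d(\x,\y)}{\sqrt t}\Big)^{-2}\G_t(\x,\y).
\end{equation}
By \eqref{eq:volume}, $\G_s(\x,\y')\sim\G_t(\x,\y)$ whenever $s\sim t$ and $\|\y-\y'\|\lesssim\sqrt t$. We use this without further comment. Moreover, for $r>0$,
\begin{equation}\label{eq:sum}
\int\G_{r^2}(\x,\y)\,dw(\x)\lesssim1,\qquad
\int\sup_{t>0}\,\min\Big\{\frac{\sqrt t}{r},\frac r{\sqrt t}\Big\}\G_t(\x,\y)\,dw(\x)\lesssim1 .
\end{equation}
The first bound follows by summing over dyadic annuli. It implies the second, since the supremum is $\lesssim\sum_{i\in\mathbb Z}2^{-|i|}\G_{4^ir^2}(\x,\y)$.

\begin{lemma}\label{lem:kernel}
For all $\x,\y\in\R^N$ we have
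\begin{enumerate}[(A)]
\item $t^{|D|/2}|Dk_t(\x,\y)|\lesssim\min\{1,\rho(\y)^2/t\}\,\G_t(\x,\y)$ for $t>0$;
\item $t^{|D|/2}|D(k_t-h_t)(\x,\y)|\lesssim t\rho(\y)^{-2}\,\G_t(\x,\y)$ for $0<t\le\rho(\y)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k_t=e_th_{t_1}$, where $e_t=\exp(-\frac q2\tanh t)$ and $q=\|\x\|^2+\|\y\|^2$. The factor $e_t$ is $G$-invariant. So for $|D|=1$ the Leibniz rule applies, and $|De_t|\le e_t\sqrt q\tanh t$.

(A) If $t\le1$, then $t_1\sim\tanh t\sim t$. By \eqref{eq:heat} the left side is
\[
\lesssim(1+\sqrt{tq})\,e^{-ctq}\G_t\lesssim(1+tq)^{-1}\G_t .
\]
This suffices, because $t\rho(\y)^{-2}\le2(1+tq)$. If $t\ge1$, then $\G_{t_1}\lesssim t_1^{-\NN/2}\lesssim e^{-t}$ by \eqref{eq:volume}, so the left side is $\lesssim e^{-c(t+q)}$. The right side is $\gtrsim(t+q)^{-2-2\NN}$, again by \eqref{eq:volume}.

(B) Here $t\le1$, so $0\le t_1-t\lesssim t^2$. We have
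\[
k_t-h_t=(e_t-1)h_{t_1}+\int_t^{t_1}\partial_sh_s\,ds .
\]
Since $\|\x\|\le\|\y\|+d(\x,\y)$, for $|D|=1$ we get
\[
|e_t-1|+\sqrt t\,|De_t|\lesssim t(1+q)\lesssim\frac t{\rho(\y)^2}\Big(1+\frac{d(\x,\y)}{\sqrt t}\Big)^2 .
\]
By \eqref{eq:heat}, the first term contributes $\lesssim t\rho(\y)^{-2}\G_t$ and the second contributes $\lesssim t\G_t$.
\end{proof}

We can now justify \eqref{eq:Riesz}. For a Schwartz function $\varphi$,
\[
\Big|\int\varphi\,T_jK_tf\,dw\Big|\lesssim\|f\|_1\min\big\{\|T_j\varphi\|_\infty,\ t^{-(\NN+1)/2}\|\varphi\|_1\big\}
\]
by skew-symmetry and Lemma \ref{lem:kernel}(A). The same holds for $H_t$ by \eqref{eq:heat}. This bound is integrable against $dt/\sqrt t$.

\section{Maximal functions}

For $f\in L^1(dw)$ define the tangential maximal function
\[
f^{**}(\x)=\sup_{t>0,\ \y\in\R^N}\Big(1+\frac{d(\x,\y)}{\sqrt t}\Big)^{-2\NN}|K_tf(\y)|.
\]

\begin{lemma}\label{lem:tangential}
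We have $\|f^{**}\|_1\lesssim\|f^*\|_1$. The same is true if both maximal functions are formed with $H_t$ instead of $K_t$.
\end{lemma}

\begin{proof}
We use only the semigroup law and the bound $k_t\lesssim\G_t$, which $h_t$ also satisfies. Put
\[
\mathcal Mg(\x)=\sup_{t>0}\int\Big(1+\frac{d(\x,\z)}{\sqrt t}\Big)^{-3\NN/2}\frac{|g(\z)|}{w(B(\z,\sqrt t))}\,dw(\z).
\]
Where $1+d(\x,\z)/\sqrt t\sim2^i$, the kernel is $\lesssim2^{-i\NN/2}w(B(\x,2^i\sqrt t))^{-1}$ by \eqref{eq:volume}. Hence $\mathcal Mg\lesssim\sum_{\sigma\in G}(Mg)\circ\sigma$, where $M$ is the Hardy--Littlewood maximal operator of $dw$. Thus $\mathcal M$ is of weak type $(1,1)$ and is bounded on $L^{4/3}(dw)$.

The triangle inequality gives $(1+d(\x,\y)/\sqrt t)^{-2\NN}\G_t(\y,\z)\le\G_t(\x,\z)$. Therefore $f^{**}\lesssim\mathcal Mf<\infty$ almost everywhere. Since $K_t=K_{t/2}K_{t/2}$, it also gives
\[
f^{**}(\x)\lesssim\sup_{t>0}\int\G_t(\x,\z)|K_{t/2}f(\z)|\,dw(\z).
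\]
Inserting the bound
\[
|K_{t/2}f(\z)|\lesssim f^*(\z)^{3/4}f^{**}(\x)^{1/4}\Big(1+\frac{d(\x,\z)}{\sqrt t}\Big)^{\NN/2},
\]
we obtain $f^{**}\lesssim(f^{**})^{1/4}\mathcal M((f^*)^{3/4})$. So $f^{**}\lesssim\big(\mathcal M((f^*)^{3/4})\big)^{4/3}$ almost everywhere, and integration finishes the proof.
\end{proof}

From now on $n$ is the least integer greater than $\NN$.

\begin{lemma}\label{lem:bump}
Let $B=B(\z,r)$ with $r\le\rho(\z)$. Let $\psi\in C_c^{2n}(B)$ satisfy $|\partial^\gamma\psi|\le r^{-|\gamma|}$ for $|\gamma|\le2n$. Then, for $f\in L^1(dw)$,
\[
\Big|\int f\psi\,dw\Big|\lesssim w(B)\inf_{B}f^{**}.
\]
\end{lemma}

\begin{proof}
Call $\phi\in C^l_c(\mathcal O(B))$ an \emph{$l$-bump} if $|\partial^\gamma\phi|\lesssim r^{-|\gamma|}$ for $|\gamma|\le l$. The operator $T_j$ preserves supports in $G$-invariant sets, and
\[
T_j\phi(\x)=\partial_j\phi(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\int_0^1\partial_\alpha\phi\big(\x-s\langle\alpha,\x\rangle\alpha\big)\,ds .
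\]
So $rT_j$ maps $l$-bumps to $(l-1)$-bumps. Multiplication by $rx_j$ preserves $l$-bumps, because $r\le1$ and $r\|\x\|\le1$ on $\mathcal O(B)$. Since $r^2L=\sum_j\big((rT_j)^2-(rx_j)^2\big)$, we get
\[
|L^i\psi|\lesssim r^{-2i}\chi_{\mathcal O(B)}\qquad(0\le i\le n).
\]

Let $\Phi(t)=\int\psi\,K_tf\,dw$. Then $\Phi\in C^n([0,\infty))$ and $\Phi^{(i)}(t)=\int L^i\psi\,K_tf\,dw$. Fix $\x\in B$. For $\y\in\mathcal O(B)$ and $t\le r^2$ we have $d(\x,\y)\le2r$, so $|K_tf(\y)|\lesssim(r^2/t)^{\NN}f^{**}(\x)$. Consequently
\[
|\Phi^{(i)}(t)|\lesssim r^{-2i}(r^2/t)^{\NN}\,w(B)f^{**}(\x)\qquad(0<t\le r^2).
\]
Since $n>\NN$, the lemma follows from Taylor's formula
\[
\int f\psi\,dw=\Phi(0)=\sum_{i=0}^{n-1}\frac{(-r^2)^i}{i!}\Phi^{(i)}(r^2)+\frac{(-1)^n}{(n-1)!}\int_0^{r^2}t^{n-1}\Phi^{(n)}(t)\,dt.\qedhere
\]
\end{proof}

\section{Dyadic cubes and the sum map}

Let $m=2n+2$. For $u=(u_1,\dots,u_m)$ with $u_i\in\R^N$, set
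\[
S(u)=u_1+\dots+u_m,\qquad \Omega=\R^N\times[0,1)^{N(m-1)},\qquad dW(u)=w(S(u))\,du .
\]
For a function $b$ on $\Omega$ define
\[
S_*b(\x)=\int_{[0,1)^{N(m-1)}}b(\x-u_2-\dots-u_m,u_2,\dots,u_m)\,du_2\cdots du_m .
\]
By the definition and Fubini's theorem,
\begin{equation}\label{eq:push}
S_*(g\circ S)=g,\qquad\int_{\R^N}g\,S_*b\,dw=\int_\Omega(g\circ S)\,b\,dW,
\end{equation}
provided the last integral converges absolutely or $b,g\ge0$. Thus $S_*$ is a positive contraction from $L^1(\Omega,dW)$ to $L^1(dw)$ which preserves integrals. Also $\|g\circ S\|_{L^1(\Omega,dW)}=\|g\|_1$.

Let $Q\subset\Omega$ be a half-open dyadic cube of $\R^{Nm}$ with side $\ell$, and let $\widehat Q$ be its parent. Let $\x_Q$ be the image of the center of $Q$ under $S$, and put
\[
r_Q=2m\sqrt N\,\ell,\qquad B_Q=B(\x_Q,r_Q),\qquad\psi_Q=\frac{S_*\chi_Q}{W(Q)} .
\]
Call $Q$ \emph{admissible} if $r_Q\le\rho(S(u))$ for all $u\in Q$. Dyadic subcubes of admissible cubes are admissible, and every point of $\Omega$ lies in an admissible cube. Since $\rho\le1$, admissible cubes have side at most $1/2$, so their parents lie in $\Omega$. The maximal admissible cubes therefore form a partition $\mathcal Q_0$ of $\Omega$.

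\begin{lemma}\label{lem:cubes}
Let $Q$ be admissible. Then
\begin{enumerate}[(A)]
\item $S(\widehat Q)\subset B_Q$ and $r_Q\le\rho(\x_Q)$; if $Q\in\mathcal Q_0$, then also $\rho(\x_Q)\le3r_Q$;
\item $\psi_Q\in C_c^{2n}(B_Q)$ and $|\partial^\gamma\psi_Q|\lesssim r_Q^{-|\gamma|}w(B_Q)^{-1}$ for $|\gamma|\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) For $u\in\widehat Q$ we have $\|S(u)-\x_Q\|\le\frac32m\sqrt N\ell<r_Q$. The inequality $r_Q\le\rho(\x_Q)$ is admissibility at the center. If $Q\in\mathcal Q_0$, then $\rho(S(u))<2r_Q$ for some $u\in\widehat Q$. As $\rho$ is $1$-Lipschitz, $\rho(\x_Q)\le3r_Q$.

(B) Let $\beta$ be the $m$-fold convolution of the indicator of $[-\frac12,\frac12]^N$. It is nonnegative, of class $C^{m-2}=C^{2n}$, supported in $[-\frac m2,\frac m2]^N$, and positive at $0$. Writing $Q=Q_1\times\dots\times Q_m$ with cubes $Q_i\subset\R^N$, we have
\[
S_*\chi_Q(\x)=\chi_{Q_1}*\dots*\chi_{Q_m}(\x)=\ell^{N(m-1)}\beta\Big(\frac{\x-\x_Q}{\ell}\Big).
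\]
By \eqref{eq:push} and \eqref{eq:volume}, $W(Q)=\int S_*\chi_Q\,dw\gtrsim\ell^{N(m-1)}w(B_Q)$. This gives (B).
\end{proof}

\section{Proofs of the two characterizations}

\subsection{Proof of Theorem \ref{thm:atomic}}

\begin{proof}[The inclusion $\Hat\subset\mathcal H^1$]
Atomic series converge in $L^1(dw)$ and each kernel $k_t$ is bounded. So it suffices to show that $\|a^*\|_1\lesssim1$ for an atom $a$ associated with $B=B(\x_0,r)$. Note that $\|a\|_1\le1$.

Let $t\le r^2$. If $d(\x,\x_0)\le2r$, then \eqref{eq:Mehler} gives $|K_ta(\x)|\le w(B)^{-1}\lesssim\G_{r^2}(\x,\x_0)$. Otherwise $d(\x,\y)\ge r$ for all $\y\in B$. Then \eqref{eq:volume} gives $\G_t(\x,\y)\lesssim\G_{r^2}(\x,\x_0)$, and again $|K_ta(\x)|\lesssim\G_{r^2}(\x,\x_0)$.

Let $t>r^2$. We claim that
\[
|K_ta(\x)|\lesssim\frac r{\sqrt t}\,\G_t(\x,\x_0).
\]
If $\int a\,dw=0$, then $|K_ta(\x)|\le r\sup_{\y\in B}\|\nabla_\y k_t(\x,\y)\|$, and we apply Lemma \ref{lem:kernel}(A) with $D=\partial_{y_j}$. If not, then $r\ge\rho(\x_0)$, so $\rho\le2r$ on $B$, and we apply it with $D=I$. Now \eqref{eq:sum} yields $\|a^*\|_1\lesssim1$.
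\end{proof}

\begin{proof}[The inclusion $\mathcal H^1\subset\Hat$]
Let $0\ne f\in\mathcal H^1$. Put $F=f\circ S$ and, for a dyadic cube $Q\subset\Omega$,
\[
F_Q=\frac1{W(Q)}\int_QF\,dW,\qquad\lambda(Q)=\inf_{Q}f^{**}\circ S .
\]
We have $\lambda(Q)<\infty$ by Lemma \ref{lem:tangential}. Also $\lambda(Q)>0$, since $K_tf(\y)\ne0$ for some $t$ and $\y$. By \eqref{eq:push}, $F_Q=\int f\psi_Q\,dw$. Hence Lemmas \ref{lem:bump} and \ref{lem:cubes} give a constant $C_0$ such that
\begin{equation}\label{eq:key}
|F_Q|\le C_0\lambda(\widehat Q)\le C_0\lambda(Q)\qquad\text{for every admissible }Q.
\end{equation}

\emph{Step 1: the stopping time.} The \emph{successors} of a cube $Q$ are the maximal dyadic cubes $Q'\subset Q$ with $\lambda(Q')>2\lambda(Q)$. Starting from $\mathcal Q_0$, let $\mathcal Q_{i+1}$ consist of the successors of the cubes in $\mathcal Q_i$, and let $\mathcal Q=\bigcup_{i\ge0}\mathcal Q_i$. The cubes of $\mathcal Q$ containing a point $u$ form a chain. Along it $\lambda$ at least doubles at each step and never exceeds $f^{**}(S(u))$. So the chain is finite for almost every $u$, and $\sum_{Q\in\mathcal Q}\lambda(Q)\chi_Q\le2f^{**}\circ S$. By Lemma \ref{lem:tangential},
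\begin{equation}\label{eq:coeff}
\sum_{Q\in\mathcal Q}\lambda(Q)W(Q)\le2\|f^{**}\|_1\lesssim\|f\|_{\mathcal H^1}.
\end{equation}

\emph{Step 2: the decomposition of $F$.} For $Q\in\mathcal Q$ let
\[
b_Q=(F-F_Q)\chi_Q-\sum_{Q'}(F-F_{Q'})\chi_{Q'},
\]
where $Q'$ runs over the successors of $Q$. Then $\int b_Q\,dW=0$, and we claim that
\begin{equation}\label{eq:size}
|b_Q|\le3C_0\lambda(Q)\chi_Q\quad\text{almost everywhere}.
\end{equation}
On a successor $Q'$ we have $b_Q=F_{Q'}-F_Q$. Maximality gives $\lambda(\widehat{Q'})\le2\lambda(Q)$, so \eqref{eq:key} applies. At a point $u\in Q$ outside the successors we have $b_Q(u)=F(u)-F_Q$. Every dyadic cube $Q''$ with $u\in Q''\subset Q$ satisfies $\lambda(Q'')\le2\lambda(Q)$, and hence $|F_{Q''}|\le2C_0\lambda(Q)$. The dyadic differentiation theorem gives $|F(u)|\le2C_0\lambda(Q)$ for almost every such $u$. This proves \eqref{eq:size}.

Telescoping along the finite chains, we obtain
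\[
F=\sum_{Q\in\mathcal Q_0}F_Q\chi_Q+\sum_{Q\in\mathcal Q}b_Q\quad\text{almost everywhere}.
\]
By \eqref{eq:key}, \eqref{eq:coeff} and \eqref{eq:size}, both series converge absolutely in $L^1(\Omega,dW)$.

\emph{Step 3: projection.} Applying $S_*$ gives
\[
f=\sum_{Q\in\mathcal Q_0}F_Q\,S_*\chi_Q+\sum_{Q\in\mathcal Q}S_*b_Q .
\]
A term indexed by $Q$ is bounded in modulus by $3C_0\lambda(Q)W(Q)\psi_Q$. By Lemma \ref{lem:cubes}(B) it is supported in $B_Q$ and is $\lesssim\lambda(Q)W(Q)\,w(B_Q)^{-1}$.

The terms $S_*b_Q$ have integral zero and $r_Q\le\rho(\x_Q)$, so they are multiples of atoms associated with $B_Q$. For $Q\in\mathcal Q_0$ we have $r_Q\le\rho(\x_Q)\le3r_Q$. So $F_QS_*\chi_Q$ is a multiple of an atom associated with $B(\x_Q,\rho(\x_Q))$, for which no cancellation is required. In both cases the coefficient is $\lesssim\lambda(Q)W(Q)$. By \eqref{eq:coeff}, $\|f\|_{\Hat}\lesssim\|f\|_{\mathcal H^1}$.
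\end{proof}

\subsection{Proof of Theorem \ref{thm:Riesz}}

This part does not depend on Theorem \ref{thm:atomic}. It uses the following result for the Dunkl Laplacian. A norm $\|\cdot\|_1$ is taken to be infinite on distributions that are not in $L^1(dw)$.

\begin{theorem}[{\cite[Theorems 2.2 and 2.5]{ADH}}]\label{thm:ADH}
For $g\in L^1(dw)$ let $\mathcal M_Hg(\x)=\sup_{\|\x-\y\|^2<t}|H_tg(\y)|$. Then
\[
\|\mathcal M_Hg\|_1\sim\|g\|_1+\sum_{j=1}^N\|R_jg\|_1,
\]
and if one side is finite, so is the other.
\end{theorem}

The function $\mathcal M_Hg$ lies between the radial maximal function and a constant multiple of the tangential one. So, by Lemma \ref{lem:tangential}, it may be replaced here by $\sup_{t>0}|H_tg|$. Define the $L^1(dw)$-contraction
\[
Pf(\x)=\int h_{\rho(\y)^2}(\x,\y)f(\y)\,dw(\y).
\]

\begin{lemma}\label{lem:transfer}
Let $f\in L^1(dw)$ and $g=f-Pf$. Then
\[
\Big\|\sup_{t>0}|K_tf-H_tg|\Big\|_1+\sum_{j=1}^N\|\widetilde R_jf-R_jg\|_1\lesssim\|f\|_1 .
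\]
\end{lemma}

\begin{proof}
By the semigroup law, $K_tf(\x)-H_tg(\x)=\int J_t(\x,\y)f(\y)\,dw(\y)$, where
\[
J_t(\x,\y)=k_t(\x,\y)-h_t(\x,\y)+h_{t+\rho(\y)^2}(\x,\y).
\]
Fix $\y$, put $r=\rho(\y)$, and let $D=I$ or $D=T_{j,\x}$. For $t\le r^2$ we write $J_t=(k_t-h_t)+h_{t+r^2}$. For $t>r^2$ we write $J_t=k_t+\int_t^{t+r^2}\partial_sh_s\,ds$. Lemma \ref{lem:kernel} and \eqref{eq:heat} give
\[
t^{|D|/2}|DJ_t|\lesssim
\begin{cases}
(t/r^2)\,\G_t+(\sqrt t/r)^{|D|}\,\G_{r^2},&t\le r^2,\\[2pt]
(r^2/t)\,\G_t,&t>r^2.
\end{cases}
\]
By \eqref{eq:sum} we get, uniformly in $\y$, both $\int\sup_{t>0}|J_t(\x,\y)|\,dw(\x)\lesssim1$ and
\[
\int_0^\infty\!\!\int|T_{j,\x}J_t(\x,\y)|\,dw(\x)\,\frac{dt}{\sqrt t}\lesssim\int_0^\infty\min\Big\{\frac{\sqrt t}r,\frac r{\sqrt t}\Big\}\frac{dt}t\lesssim1 .
\]
Integrate these bounds against $|f(\y)|\,dw(\y)$. The first gives the maximal estimate. The second shows that $\int_0^\infty T_j(K_tf-H_tg)\,dt/\sqrt t$ converges absolutely in $L^1(dw)$, with norm $\lesssim\|f\|_1$. By \eqref{eq:Riesz} this integral is the distribution $\sqrt\pi\,(\widetilde R_jf-R_jg)$.
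\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Riesz}]
Let $f\in L^1(dw)$ and $g=f-Pf$. Recall that $\|f\|_1\le\|f^*\|_1$, and note that $\|g\|_1\le2\|f\|_1$. Applying Lemma \ref{lem:transfer}, then Theorem \ref{thm:ADH}, and then Lemma \ref{lem:transfer} again, we obtain
\begin{align*}
\|f^*\|_1&\sim\|f\|_1+\Big\|\sup_{t>0}|H_tg|\Big\|_1\\
&\sim\|f\|_1+\sum_{j=1}^N\|R_jg\|_1\sim\|f\|_1+\sum_{j=1}^N\|\widetilde R_jf\|_1 .
\end{align*}
These equivalences hold in $[0,\infty]$, which proves both assertions.
\end{proof}

\end{document}
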